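\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\p}{\partial}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\one}{{\mathbf 1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof for the Ishimori equation]{A short proof of local well-posedness for the hyperbolic-elliptic Ishimori equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Y.~Wang's theorem that the system
\[
\p_t s=s\times(\p_1^2-\p_2^2)s+b(\p_1\phi\,\p_2s+\p_2\phi\,\p_1s),
\qquad \Delta\phi=2s\cdot(\p_1s\times\p_2s),
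\]
with $s:\R^2\times[-1,1]\to\Sp^2$ and $b\in\R$, is well-posed for small data in $H^\sigma_Q$, $\sigma>3/2$, with Lipschitz bounds at all higher orders. The proof is one contraction in mixed Lebesgue norms along the two coordinate axes. It uses no Bourgain space, angular decomposition, null structure or gauge.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the Cauchy problem for Ishimori's spin field model \cite{I},
\begin{equation}\label{ish}
\begin{cases}
\p_t s=s\times\square s+b(\p_1\phi\,\p_2s+\p_2\phi\,\p_1s),\\
\Delta\phi=2s\cdot(\p_1s\times\p_2s),\\
s(0)=s_0.
\end{cases}
\end{equation}
Here $s:\R^2\times I\to\Sp^2\subset\R^3$, $I=[-1,1]$, $\square=\p_1^2-\p_2^2$ and $b\in\R$. The model is integrable for $b=1$. As usual, the Poisson equation $\Delta\phi=\rho$ stands for
\[
\nabla\phi=\Gamma*\rho,\qquad \Gamma(x)=\frac{x}{2\pi|x|^2}.
\]

Soyeur \cite{S} treated small data in $H^3$. Kenig and Nahmod \cite{KN} used a gauge and energy estimates to obtain existence for large data above $H^{3/2}$, with uniqueness in $H^2$. Wang \cite{W} proved small data well-posedness above $H^{3/2}$, with Lipschitz dependence, for every $b$. Global solutions for small data in the critical space were constructed by Bejenaru, Ionescu and Kenig \cite{BIK} for $b=1$. Recently Zhang and Zhou \cite{ZZ} did this for a general coupling constant, with the coupling term written as $\nabla\phi\cdot\nabla s$. They use the caloric gauge, $U^p$--$V^p$ spaces and a div-curl lemma, and their theorem asserts continuity of the flow rather than Lipschitz bounds.

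Our purpose is to give a simpler proof of the theorem of \cite{W}. For $Q\in\Sp^2$, let $H^\sigma_Q$ be the set of maps $s:\R^2\to\Sp^2$ with $s-Q\in H^\sigma$, with the distance $\|s-s'\|_{H^\sigma}$. Put $H^\infty_Q=\bigcap_\sigma H^\sigma_Q$ and $\Z_+=\{0,1,2,\dots\}$. Constants may depend on $\sigma$ and $b$.

\begin{theorem}[Wang \cite{W}]\label{t1}
Let $\sigma>3/2$ and $Q\in\Sp^2$. There is $\epsilon=\epsilon(\sigma,b)>0$ such that the following statements hold for $\cB_Q=\{s_0\in H^\sigma_Q:\|s_0-Q\|_{H^\sigma}<\epsilon\}$.

(a) For each $s_0\in\cB_Q\cap H^\infty_Q$, the problem \eqref{ish} has exactly one solution $s=\Theta(s_0)$ in $C(I;H^\infty_Q)$.

(b) The map $\Theta$ has a unique Lipschitz extension $\Theta:\cB_Q\to C(I;H^\sigma_Q)$, and each $\Theta(s_0)$ is a weak solution of \eqref{ish}.

(c) Let $n\in\Z_+$ and $R>0$. If $s_0,s_0'\in\cB_Q$ lie within distance $R$ of $Q$ in $H^{\sigma+n}_Q$, then
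\[
\sup_{t\in I}\|\Theta(s_0)(t)-\Theta(s_0')(t)\|_{H^{\sigma+n}}\le C(n,R)\|s_0-s_0'\|_{H^{\sigma+n}}.
\]
\end{theorem}

As in \cite{S,IK,W}, we pass to the stereographic coordinate $u$, in which \eqref{ish} becomes
\begin{equation}\label{nls}
\begin{cases}
(i\p_t+\square)u=\cN(u):=2\cN_0(u)\big[(\p_1u)^2-(\p_2u)^2\big]+ib(\p_1\phi\,\p_2u+\p_2\phi\,\p_1u),\\[3pt]
\Delta\phi=4i\,\dfrac{\p_1u\,\p_2\bar u-\p_1\bar u\,\p_2u}{(1+|u|^2)^2},\qquad \cN_0(u)=\dfrac{\bar u}{1+|u|^2},\\[6pt]
u(0)=f.
\end{cases}
\end{equation}
We say that a map from a ball in one real Banach space to another is of class $C^\infty_b$ if it is smooth, and it and each of its Fr\'echet derivatives are bounded on the ball.

\begin{theorem}\label{t2}
Let $\sigma>3/2$. There are $\delta=\delta(\sigma,b)>0$ and a $C_b^\infty$ map $\Phi$ from $\cB=\{\|f\|_{H^\sigma}<\delta\}$ to $C(I;H^\sigma)$, which commutes with translations in $x$ and has the following properties.

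(a) If $f\in\cB\cap H^\infty$, then $\Phi(f)\in C(I;H^\infty)$. For each $0<r\le1$ it is the only solution of \eqref{nls} in $C([-r,r];H^\infty)$.

(b) The map $\Phi$ is Lipschitz, and $\Phi(f)$ is a weak solution of \eqref{nls} for every $f\in\cB$.

(c) If $n\in\Z_+$ and $f,f'\in\cB$ have norm at most $R$ in $H^{\sigma+n}$, then
\[
\|\Phi(f)-\Phi(f')\|_{C(I;H^{\sigma+n})}\le C(n,R)\|f-f'\|_{H^{\sigma+n}}.
\]
\end{theorem}

\begin{remark}
The proof of Theorem \ref{t2} is unchanged if the two bilinear forms in $\cN(u)$, in $(\nabla u,\nabla u)$ and in $(\nabla\phi,\nabla u)$, are replaced by any others with constant coefficients.
\end{remark}

The proof in \cite{W} follows Ionescu and Kenig \cite{IK,IK2}. Each dyadic piece of $u$ is placed in the sum of a Bourgain space and of many lateral spaces, one for each direction in a fine net of the circle. Most of the work goes into a representation formula for the lateral components, and into an algebra property of the sum space, which is needed for $\cN_0(u)$. We keep the basic mechanism of these papers: one factor of the nonlinearity is estimated by local smoothing, and two by a maximal function estimate. We make four changes.

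First, the nonlinearity lies in $L^1_{x_j}L^2$ for \emph{both} $j=1$ and $j=2$, so we measure it in the intersection of these two spaces instead of a sum. Then we never have to pass from forcing in one direction to smoothing in another. The smoothing estimate reduces to an ordinary differential equation, and the representation formula is not needed.

Second, the maximal function estimate can afford a logarithm. Expanding the cutoff in Duhamel's formula in a Fourier series then reduces it to the case of free waves. This replaces the Bourgain space.

Third, $\cN_0(u)$ contains no derivative of $u$, so Bernstein's inequality already gives all the smoothing it needs. It can therefore be estimated in a space whose algebra property follows at once from that of $H^\sigma$.

Fourth, we prove estimates at the single regularity $\sigma$. Persistence of regularity and part (c) follow because the flow is smooth and commutes with translations.

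The individual tools are known. The smoothing estimate goes back to Kenig, Ponce and Vega \cite{KPV} and to Linares and Ponce \cite{LP}. The lateral maximal estimate and its proof are those of \cite{IK,W}. Lateral spaces were used without Bourgain spaces in \cite{BIKT,WW}. The Fourier series argument is the classical proof of the logarithmic bound for triangular truncation, and it plays the role of the logarithmic embedding into a Bourgain space in \cite{W}. Writing $\Delta\phi$ as a curl comes from \cite{S,W}. The use of translations is the argument of Ebin and Marsden \cite{EM}; see also \cite{Br}. Our contribution is the choice of spaces which lets these tools suffice. All the dispersive estimates we need are proved below.

Section \ref{s2} introduces the norms, and Section \ref{s3} contains the product, smoothing and maximal estimates. Sections \ref{s4} and \ref{s5} treat the linear equation and the cubic term. Section \ref{s6} deals with the rational functions of $u$ and with higher regularity. Both theorems are proved in Section \ref{s7}.

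\section{Notations and resolution spaces}\label{s2}

Fix $\sigma>3/2$ and put $\gamma=\sigma-1/2$. Let $W(t)=e^{it\square}$, the multiplier with symbol $e^{-it(\xi_1^2-\xi_2^2)}$. Let $\eta\in C_c^\infty(\R^2)$ be real, equal to $1$ for $|\xi|\le1$ and supported in $|\xi|\le2$. For $k\in\Z_+$, let $P_{\le k}$ have symbol $\eta(2^{-k}\xi)$, and put $P_k=P_{\le k}-P_{\le k-1}$, where $P_{\le-1}=0$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. Thus $P_kf$ has spectrum in
\[
\Omega_0=\{|\xi|\le2\},\qquad \Omega_k=\{2^{k-1}\le|\xi|\le2^{k+1}\}\quad(k\ge1).
\]

Space-time norms are taken over $\R^2\times I$. We write $\|\cdot\|_{L^2}$ for the space-time $L^2$ norm and $\|\cdot\|_2$ for the norm of $L^2(\R^2)$. Let
\[
L^{p,q}_1=L^p_{x_1}L^q_{x_2,t},\qquad L^{p,q}_2=L^p_{x_2}L^q_{x_1,t}.
\]
We use three norms of maximal type,
\[
\|f\|_M=\max_{j=1,2}\|f\|_{L^{2,\infty}_j},\qquad
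\|f\|_A=\max_{j=1,2}\|f\|_{L^{1,\infty}_j},\qquad
\|f\|_Y=\|f\|_{L^2_xL^\infty_t},
\]
a norm for the forcing term, and the dual smoothing norm,
\[
\|f\|_N=\max_{j=1,2}\|f\|_{L^{1,2}_j},\qquad
\|f\|_S=\sup_{\|g\|_N\le1}\|fg\|_{L^1}.
\]
Note that $\|f\|_S\le\|f\|_{L^{\infty,2}_j}$ for each $j$. Each of these norms is monotone in $|f|$, satisfies Fatou's lemma, and is invariant under translations in $x$. In particular, convolution in $x$ with a kernel $\kappa$ has norm at most $\|\kappa\|_{L^1(\R^2)}$ on each of them.

If $E$ is one of these norms or $L^2$, and $f\in L^1+L^2$, put
\[
\|f\|_{E^\gamma}^2=\sum_{k\ge0}2^{2\gamma k}\|P_kf\|_E^2 .
\]
For $E=L^2$ this is the norm of $L^2_tH^\gamma$. If $f$ has spectrum in $\Omega_k$, then $f=\kappa*_{x_1}f$ with $\|\kappa\|_{L^2(\R)}\lesssim2^{k/2}$. Young's inequality in $x_1$ gives the Bernstein inequalities
\begin{equation}\label{bern}
\|f\|_S\lesssim2^{k/2}\|f\|_{L^2},\qquad \|f\|_{L^2}\lesssim2^{k/2}\|f\|_N .
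\end{equation}
Consequently
\begin{equation}\label{emb}
\|a\|_{S^\gamma}\lesssim\|a\|_{L^2_tH^\sigma},\qquad \|G\|_{L^2_tH^{\sigma-1}}\lesssim\|G\|_{N^\gamma}.
\end{equation}

The nonlinearity will lie in $N^\gamma$. The coefficient $\cN_0(u)$ and the solution $u$ will lie in the subspaces $B$ and $F$ of $C(I;H^\sigma)$ defined by
\begin{align*}
\|a\|_B&=\sup_{t\in I}\|a(t)\|_{H^\sigma}+\|a\|_Y+\|a\|_M+\|\nabla a\|_M,\\
\|u\|_F&=\|u\|_B+\|\nabla u\|_{S^\gamma}.
\end{align*}
By \eqref{emb} and Fatou's lemma, $N^\gamma$, $B$ and $F$ are complete. Since $H^\sigma$ is an algebra contained in $L^\infty$, the product rule gives
\begin{equation}\label{alg}
\|aa'\|_B\lesssim\|a\|_B\|a'\|_B .
\end{equation}
Also $\|\bar a\|_B=\|a\|_B$.

\section{Preliminary lemmas}\label{s3}

\begin{lemma}[Products]\label{prod}
We have
\begin{equation}\label{hold}
\begin{aligned}
\|fg\|_A&\le\|f\|_M\|g\|_M,&\qquad \|fg\|_N&\le\|f\|_M\|g\|_{L^2},\\
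\|fg\|_{L^2}&\le\|f\|_M\|g\|_S,&\qquad \|fg\|_N&\le\|f\|_A\|g\|_S .
\end{aligned}
\end{equation}
Moreover, for $f,g\in L^2$,
\begin{align}
\|fg\|_{L^2_tH^\gamma}&\lesssim\|f\|_M\|g\|_{S^\gamma}+\|f\|_{S^\gamma}\|g\|_M,\label{leib1}\\
\|fg\|_{N^\gamma}&\lesssim\|f\|_A\|g\|_{S^\gamma}+\|f\|_{L^2_tH^\gamma}\|g\|_M.\label{leib2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{prod}]
The first two bounds in \eqref{hold} are H\"older's inequality. The third follows from
\[
\|fgh\|_{L^1}\le\|g\|_S\|fh\|_N\le\|g\|_S\|f\|_M\|h\|_{L^2}.
\]
For the fourth, let $m=|f|^{1/2}$, so that $\|m\|_M^2=\|f\|_A$. Then
\[
\|fg\|_N\le\|m\|_M\|mg\|_{L^2}\le\|m\|_M^2\|g\|_S .
\]

Next use the usual paraproduct decomposition, which converges in $L^1$:
\[
fg=\sum_{l\ge0}h_l,\qquad h_l=P_{\le l}f\,P_lg+P_lf\,P_{\le l-1}g .
\]
The spectrum of $h_l$ lies in $|\xi|\le2^{l+2}$. Hence, for $E=L^2$ or $N$,
\[
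2^{\gamma k}\|P_k(fg)\|_E\lesssim\sum_{l\ge k-3}2^{\gamma(k-l)}\,2^{\gamma l}\|h_l\|_E .
\]
As $\gamma>0$, this gives $\|fg\|_{E^\gamma}^2\lesssim\sum_l2^{2\gamma l}\|h_l\|_E^2$. Finally, \eqref{hold} gives
\begin{align*}
\|h_l\|_{L^2}&\lesssim\|f\|_M\|P_lg\|_S+\|P_lf\|_S\|g\|_M,\\
\|h_l\|_N&\lesssim\|f\|_A\|P_lg\|_S+\|P_lf\|_{L^2}\|g\|_M.\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Local smoothing]\label{smooth}
Let $f\in L^2(\R^2)$ and $G\in L^2\cap N$ have spectrum in $\Omega_k$, and put
\begin{equation}\label{w}
w(t)=\int_{-1}^tW(t-t')G(t')\,dt'.
\end{equation}
Then
\begin{align}
\|w\|_S&\lesssim2^{-k}\|G\|_N,\label{sm1}\\
\sup_{t\in I}\|w(t)\|_2&\lesssim2^{-k/2}\|G\|_N,\label{sm2}\\
\|W(t)f\|_S&\lesssim2^{-k/2}\|f\|_2.\label{sm3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{smooth}]
Extend $G$ by zero to $t\in\R$, and define $w$ by \eqref{w} for all $t$. Then $v=e^{-t}w$ belongs to $L^2(\R^3)$ and solves $(\p_t+1-i\square)v=H$, where $H=e^{-t}G$. Let a tilde denote the Fourier transform in $(x_2,t)$. Then
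\[
(\p_1^2+z)\tilde v=i\tilde H,\qquad z=i-\tau-\xi_2^2 .
\]
Since $z$ is not real, $z=\kappa^2$ with $\operatorname{Im}\kappa>0$. The inverse of $\p_1^2+z$ on $L^2(\R)$ is convolution with $e^{i\kappa|x_1|}/(2i\kappa)$, and the derivative of this kernel is bounded by $1/2$. Thus
\[
|\p_1\tilde v(x_1,\xi_2,\tau)|\le\frac12\int_\R|\tilde H(y_1,\xi_2,\tau)|\,dy_1 .
\]
Take the $L^2_{\xi_2,\tau}$ norm, and use Minkowski's inequality and Plancherel's theorem. Since $e^{-t}\sim1$ on $I$, we obtain the case $j=1$ of
\[
\|\p_jw\|_S\le\|\p_jw\|_{L^{\infty,2}_j}\lesssim\|G\|_{L^{1,2}_j}\le\|G\|_N .
\]
The case $j=2$ is the same, with $z=\tau+\xi_1^2-i$.

If $k\ge1$, then $w=\sum_j\kappa_j*\p_jw$, where $\kappa_j$ is the kernel of $\p_j\Delta^{-1}$ smoothly localized to $|\xi|\sim2^k$. Since $\|\kappa_j\|_{L^1}\lesssim2^{-k}$, this proves \eqref{sm1}. If $k=0$, then \eqref{bern} gives $\|w\|_S\lesssim\|w\|_{L^2}\lesssim\|G\|_{L^2}\lesssim\|G\|_N$.

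The bound \eqref{sm2} follows from \eqref{sm1} and the energy identity:
\[
\|w(t)\|_2^2=2\operatorname{Re}\int_{-1}^t\langle G,w\rangle\,dt'\le2\|G\|_N\|w\|_S .
\]
Finally, let $g$ be bounded and compactly supported. By \eqref{sm2} at $t=1$, applied to $P_lg$,
\[
\Big|\int_I\langle W(t)f,g(t)\rangle\,dt\Big|
\le\|f\|_2\sum_{|l-k|\le1}\Big\|\int_IW(-t)P_lg(t)\,dt\Big\|_2
\lesssim2^{-k/2}\|f\|_2\|g\|_N .
\]
Taking the supremum over $g$ gives \eqref{sm3}.
\end{proof}

\begin{lemma}[Maximal function estimates]\label{max}
If $f\in L^2(\R^2)$ has spectrum in $\Omega_k$, then
\[
\|W(t)f\|_M\lesssim(k+1)2^{k/2}\|f\|_2,\qquad \|W(t)f\|_Y\lesssim2^k\|f\|_2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{max}]
Let $\lambda=2^{k+1}$ and $Lf=W(t)P_{\le k+1}f$. The operator $LL^*$ is space-time convolution with
\[
K(x,t)=\frac1{(2\pi)^2}\int e^{ix\cdot\xi-it(\xi_1^2-\xi_2^2)}\eta(\xi/\lambda)^2\,d\xi,\qquad|t|\le2 .
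\]
The kernel of $W(t)$ has modulus $(4\pi|t|)^{-1}$, so $|K|\lesssim\min(\lambda^2,|t|^{-1})$. If $|x|<8\lambda|t|$, it follows that $|K|\lesssim\min(\lambda^2,\lambda/|x|)$, and in this case $|x|<16\lambda$. If $|x|\ge8\lambda|t|$, the gradient of the phase has length at least $|x|/2$, and integration by parts gives $|K|\lesssim\lambda^2(1+\lambda|x|)^{-3}$. In both cases
\[
|K(x,t)|\lesssim K^*(x):=\frac{\lambda^2}{(1+\lambda|x|)(1+|x|/\lambda)^2}.
\]
The function $K^*$ is radial, and
\[
\int_\R\sup_{x_2}K^*\,dx_1\lesssim(k+1)\lambda,\qquad \int_{\R^2}K^*\,dx\lesssim\lambda^2 .
\]
By Young's inequality, $LL^*$ maps $L^{2,1}_j$ to $L^{2,\infty}_j$ with norm $O((k+1)\lambda)$, and $L^2_xL^1_t$ to $Y$ with norm $O(\lambda^2)$. The corresponding norms of $L$ are at most the square roots of these.
\end{proof}

\section{Linear estimates}\label{s4}

\begin{lemma}\label{ret}
For $G$ and $w$ as in Lemma \ref{smooth},
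\[
\|w\|_M\lesssim(k+1)^2\|G\|_N,\qquad \|w\|_Y\lesssim(k+1)2^{k/2}\|G\|_N .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{ret}]
Expand $\one_{(0,\pi)}(\theta)=\sum_{n\in\Z}c_ne^{in\theta}$ in $L^2(-\pi,\pi)$. The coefficients satisfy $|c_n|\lesssim(1+|n|)^{-1}$. Since $|t-t'|<\pi$ for $t,t'\in I$, we may insert this series, with $\theta=t-t'$, into \eqref{w}. For each $t\in I$ we obtain, in $L^2(\R^2)$,
\[
w(t)=\sum_nc_ne^{int}W(t)g_n,\qquad g_n=\int_Ie^{-int'}W(-t')G(t')\,dt'.
\]
The factor $e^{-int'}$ does not change the norm in $N$, so \eqref{sm2} gives $\|g_n\|_2\lesssim2^{-k/2}\|G\|_N$. Parseval's identity and \eqref{bern} give
\[
\sum_n\|g_n\|_2^2=2\pi\|G\|_{L^2}^2\lesssim2^k\|G\|_N^2 .
\]
Use the first bound for $|n|\le2^{2k}$. For $|n|>2^{2k}$ use the second bound and the Cauchy--Schwarz inequality. The result is
\[
\sum_n|c_n|\,\|g_n\|_2\lesssim(k+1)2^{-k/2}\|G\|_N+2^{-k}2^{k/2}\|G\|_N\lesssim(k+1)2^{-k/2}\|G\|_N .
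\]
Now apply Lemma \ref{max} to each $W(t)g_n$ and sum.
\end{proof}

The solution of $(i\p_t+\square)u=G$, $u(0)=f$, is
\[
\cU(f,G)(t)=W(t)f-i\int_0^tW(t-t')G(t')\,dt'.
\]

\begin{lemma}\label{lin}
The linear map $\cU:H^\sigma\times N^\gamma\to F$ is bounded.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lin}]
Let $u=\cU(f,G)$ and $d_k=\|P_kf\|_2+2^{-k/2}\|P_kG\|_N$. Then
\[
D:=\Big(\sum_k2^{2\sigma k}d_k^2\Big)^{1/2}\lesssim\|f\|_{H^\sigma}+\|G\|_{N^\gamma}.
\]
Let $w_k$ be the function \eqref{w} associated with $P_kG$. We have
\[
P_ku=W(t)f_k-iw_k,\qquad f_k=P_kf+iw_k(0),
\]
and $\|f_k\|_2\lesssim d_k$ by \eqref{sm2}. Lemmas \ref{smooth}, \ref{max} and \ref{ret} give
\begin{align*}
\sup_t\|P_ku(t)\|_2+2^{-k/2}\|\nabla P_ku\|_S&\lesssim d_k,\\
\|P_ku\|_Y+\|P_ku\|_M+\|\nabla P_ku\|_M&\lesssim(k+1)^22^{3k/2}d_k .
\end{align*}
Multiply the first line by $2^{\sigma k}$ and sum the squares. Since each $P_ku$ lies in $C(I;L^2)$, this shows that $u\in C(I;H^\sigma)$ and $\nabla u\in S^\gamma$, with norms $O(D)$. The sum of the second line over $k$ is $O(D)$ by the Cauchy--Schwarz inequality, because $\sigma>3/2$.
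\end{proof}

\section{Trilinear estimates}\label{s5}

For $a,v\in C(I;H^\sigma)$ put
\[
\omega=a\nabla v,\qquad \rho=\p_2a\,\p_1v-\p_1a\,\p_2v=\p_2\omega_1-\p_1\omega_2,\qquad \Pi=4i\,\Gamma*\rho .
\]
Since $H^{\sigma-1}\subset L^2\cap L^4$, both $\omega$ and $\rho$ lie in $C(I;L^1\cap L^2)$. The Fourier transform of $\Pi$ in $x$ is
\begin{equation}\label{riesz}
\widehat\Pi=4i\,\xi|\xi|^{-2}(\xi_2\widehat\omega_1-\xi_1\widehat\omega_2).
\end{equation}
Define the trilinear expression
\[
T(a,v,w)=V\cdot\nabla w,\qquad V=(2\omega_1+ib\Pi_2,\,-2\omega_2+ib\Pi_1).
\]
We have $\p_j\cN_0(u)=(\p_j\bar u-\bar u^2\p_ju)/(1+|u|^2)^2$. So for $a=\cN_0(u)$ and $v=u$, the function $4i\rho$ is the right side of the Poisson equation in \eqref{nls}. Hence $\Pi=\nabla\phi$ and
\begin{equation}\label{NT}
\cN(u)=T(\cN_0(u),u,u).
\end{equation}

\begin{lemma}\label{tri}
For $a\in B$ and $v,w\in F$,
\[
\|T(a,v,w)\|_{N^\gamma}\lesssim\|a\|_B\|v\|_F\|w\|_F .
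\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{tri}]
Normalize $\|a\|_B=\|v\|_F=1$. By \eqref{leib2} it is enough to show that
\[
\|V\|_{L^2_tH^\gamma}+\|V\|_A\lesssim1 .
\]
For the first norm, \eqref{riesz}, \eqref{leib1} and \eqref{emb} give
\[
\|V\|_{L^2_tH^\gamma}\lesssim\|a\nabla v\|_{L^2_tH^\gamma}\lesssim\|a\|_M\|\nabla v\|_{S^\gamma}+\|a\|_{L^2_tH^\sigma}\|\nabla v\|_M\lesssim1 .
\]

For the second, \eqref{hold} gives $\|\omega\|_A+\|\rho\|_A\lesssim1$, so it remains to bound $\Gamma*\rho$ in $A$. Split $\Gamma=\eta\Gamma+\Gamma'$. Since $\eta\Gamma\in L^1(\R^2)$, we have $\|(\eta\Gamma)*\rho\|_A\lesssim1$. The kernel $\Gamma'$ is smooth and bounded, and $|\nabla\Gamma'(x)|\lesssim(1+|x|)^{-2}$. Put
\[
a^*(y)=\sup_t|a(y,t)|,\qquad m(y_1)=\sup_{y_2,t}|\nabla v(y,t)| .
\]
Move the derivatives in $\rho=\p_2\omega_1-\p_1\omega_2$ onto $\Gamma'$, and then use the Cauchy--Schwarz inequality in $y_2$:
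\[
|\Gamma'*\rho|(x,t)\lesssim\int_{\R^2}\frac{a^*(y)\,m(y_1)}{(1+|x-y|)^2}\,dy
\lesssim\int_\R\frac{\|a^*(y_1,\cdot)\|_{L^2(\R)}\,m(y_1)}{(1+|x_1-y_1|)^{3/2}}\,dy_1 .
\]
The right side depends only on $x_1$, and its integral is $\lesssim\|a\|_Y\|\nabla v\|_M\lesssim1$. This bounds $\Gamma'*\rho$ in $L^{1,\infty}_1$. Exchanging the coordinates bounds it in $L^{1,\infty}_2$.
\end{proof}

\begin{remark}
The norm $Y$ is needed only for the far part $\Gamma'$. One cannot simply appeal to the boundedness of $P_k\p_1\p_2\Delta^{-1}$ on $L^{1,\infty}_1$, as the arXiv version of \cite{W} does, because it fails for $k=0$. Indeed, the image of $\one_{[0,1]\times[0,L]}$ has size $1/x_1$ at the points $(x_1,0)$ with $1\ll x_1\le L$, so its norm is at least of order $\log L$.
\end{remark}

\section{Multilinear estimates}\label{s6}

Bounded real-multilinear maps are $C^\infty_b$ on every ball, and compositions of $C^\infty_b$ maps are $C^\infty_b$. Let $Q_0=(0,0,1)$. The stereographic parametrization of the sphere and its inverse are
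\[
\Sigma(u)=\frac{(2\operatorname{Re}u,\,2\operatorname{Im}u,\,1-|u|^2)}{1+|u|^2},\qquad
u=\Lambda(s-Q_0),\qquad \Lambda(p)=\frac{p_1+ip_2}{2+p_3}.
\]

\begin{lemma}\label{rat}
Each of the maps
\[
\cN:F\to N^\gamma,\qquad \Lambda:H^\sigma(\R^2;\R^3)\to H^\sigma,\qquad \Sigma-Q_0:C(I;H^\sigma)\to C(I;H^\sigma(\R^2;\R^3))
\]
is $C^\infty_b$ on a ball centered at $0$, and vanishes at $0$. Moreover $D\cN(0)=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{rat}]
Consider a Banach algebra with $\|aa'\|\le C\|a\|\|a'\|$. For $n\ge m$, the $m$-th derivative of $a\mapsto a^n$ has norm at most $n^mC^{n-1}\|a\|^{n-m}$. Hence $(1+a)^{-1}-1=\sum_{n\ge1}(-a)^n$ is $C^\infty_b$ on $\|a\|<1/(2C)$. Applied in $H^\sigma$ and $C(I;H^\sigma)$, this proves the claims about $\Lambda$ and $\Sigma$. Applied in $B$, using \eqref{alg}, it shows that $\cN_0:B\to B$ is $C^\infty_b$ near $0$. Now \eqref{NT} and Lemma \ref{tri} show that $\cN$ is $C_b^\infty$ near $0$, and that $\|\cN(u)\|_{N^\gamma}\lesssim\|u\|_F^3$ there.
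\end{proof}

The next lemma applies to scalar or vector-valued functions.

\begin{lemma}[Higher regularity]\label{reg}
Let $\cB$ be an open ball centered at $0$ in $H^\sigma$, and let $\Xi:\cB\to C(I;H^\sigma)$ be a $C^\infty_b$ map which commutes with translations in $x$. Then for every $n\in\Z_+$, $\Xi$ maps $\cB\cap H^{\sigma+n}$ into $C(I;H^{\sigma+n})$. If $f,f'\in\cB$ have norm at most $R$ in $H^{\sigma+n}$, then
\[
\|\Xi(f)-\Xi(f')\|_{C(I;H^{\sigma+n})}\le C(n,R)\|f-f'\|_{H^{\sigma+n}}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{reg}]
If $f\in\cB\cap H^{\sigma+n}$, then $y\mapsto f(\cdot+y)$ is a $C^n$ map from $\R^2$ to $\cB$. Differentiate the identity $\Xi(f)(\cdot+y)=\Xi(f(\cdot+y))$ at $y=0$. By the chain rule, for $1\le|\alpha|\le n$ the derivative $\p_x^\alpha\Xi(f)$ belongs to $C(I;H^\sigma)$, and is a fixed finite sum of terms
\[
D^m\Xi(f)[\p^{\alpha_1}f,\dots,\p^{\alpha_m}f],\qquad \alpha_1+\dots+\alpha_m=\alpha .
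\]
Since $\cB$ is convex, $\Xi$ and all $D^m\Xi$ are bounded and Lipschitz on $\cB$. Subtract the expressions for $f$ and $f'$, changing one argument at a time. Each resulting term is bounded in $C(I;H^\sigma)$ by $C(n,R)\|f-f'\|_{H^{\sigma+n}}$.
\end{proof}

\section{Proof of the main theorems}\label{s7}

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Construction.} We solve for the forcing term. Give $H^\sigma\times N^\gamma$ the sum norm, and put
\[
\Psi(f,G)=\cN(\cU(f,G)).
\]
By Lemmas \ref{lin} and \ref{rat}, $\Psi(0)=0$, and there is $\delta>0$ such that on the ball of radius $3\delta$ the map $\Psi$ is $C_b^\infty$ and $\|D\Psi\|\le1/4$. For $f\in\cB$, the map $\Psi(f,\cdot)$ is therefore a contraction of the ball $\|G\|_{N^\gamma}\le\delta$, with image in the ball of radius $\delta/2$. Let $G_f$ be its fixed point, and define
\[
\Phi(f)=\cU(f,G_f).
\]
Then $u=\Phi(f)$ satisfies $u(0)=f$ and $(i\p_t+\square)u=G_f=\cN(u)$ in the sense of distributions. Uniqueness of the fixed point shows that $\Phi(0)=0$ and that $\Phi$ commutes with translations.

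\emph{Smoothness.} The operator $1-D_G\Psi$ has an inverse of norm at most $2$, so $f\mapsto G_f$ is smooth by the implicit function theorem. Differentiate $G_f=\Psi(f,G_f)$ a total of $m$ times. This expresses $(1-D_G\Psi)D^mG_f$ in terms of derivatives of $\Psi$ and derivatives of $G_f$ of order less than $m$. By induction, every $D^mG_f$ is bounded on $\cB$. Thus $\Phi$ is $C^\infty_b$. Lemma \ref{reg} now gives (b), (c) and the first assertion of (a).

\emph{Uniqueness.} Let $f\in\cB\cap H^\infty$, and let $v\in C(J;H^\infty)$ solve \eqref{nls} on $J=[-r,r]$. By \eqref{riesz} and \eqref{NT}, $\cN(v)=V\cdot\nabla v$ with $V\in C(J;H^\infty)$. The equation then gives $v\in C^1(J;H^\infty)$. By Sobolev's inequality in $(x_2,t)$ and in $(x_1,t)$, all $x$-derivatives of $\one_Jv$ lie in $M$. By \eqref{hold}, all $x$-derivatives of $\one_J\cN(v)$ lie in $N$, and hence $\one_J\cN(v)\in N^\gamma$.

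For $0\le\theta\le r$ put $H_\theta=\one_{[-\theta,\theta]}(t)\,\cN(v)$. By dominated convergence, $\|H_\theta\|_{N^\gamma}$ is continuous in $\theta$, and it vanishes at $\theta=0$. Duhamel's formula gives $v=\cU(f,H_\theta)$ on $[-\theta,\theta]$. So whenever $\|H_\theta\|_{N^\gamma}\le\delta$, we have
\[
H_\theta=\one_{[-\theta,\theta]}\Psi(f,H_\theta).
\]
Multiplication by $\one_{[-\theta,\theta]}$ does not increase the norm of $N^\gamma$, so in that case $\|H_\theta\|_{N^\gamma}\le\delta/2$. By continuity this bound holds up to $\theta=r$.

The restriction of $\Psi(f,G)$ to $J$ depends only on that of $G$. Therefore $H_r$ and $\one_JG_f$ are both fixed points of the contraction $G\mapsto\one_J\Psi(f,G)$ of the ball $\|G\|_{N^\gamma}\le\delta$. They are equal, and so $v=\Phi(f)$ on $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Rotations of $\Sp^2$ preserve \eqref{ish} and the distances, so we may take $Q=Q_0$. The map $\Sigma$ is conformal with factor $2/(1+|u|^2)$, and $\Sigma\times d\Sigma(z)=d\Sigma(iz)$. For smooth $s=\Sigma(u)$, the tangential part of $\p_j^2s$ is $d\Sigma\big(\p_j^2u-2\cN_0(u)(\p_ju)^2\big)$, and
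\[
2s\cdot(\p_1s\times\p_2s)=\frac{8\operatorname{Im}(\p_1\bar u\,\p_2u)}{(1+|u|^2)^2}.
\]
Hence $s$ solves \eqref{ish} if and only if $u$ solves \eqref{nls} with $f=\Lambda(s_0-Q)$.

By Lemma \ref{rat} and Theorem \ref{t2}, the map
\[
\Xi(p)=\Sigma\big(\Phi(\Lambda(p))\big)-Q
\]
is $C^\infty_b$ on some ball $\|p\|_{H^\sigma}<\epsilon$ in $H^\sigma(\R^2;\R^3)$, and it commutes with translations. Define $\Theta(s_0)=Q+\Xi(s_0-Q)$ for $s_0\in\cB_Q$. Lemma \ref{reg} gives (c), the Lipschitz bound in (b), and existence in (a).

For uniqueness in (a), let $s=\Theta(s_0)$, and let $s'\in C(I;H^\infty_Q)$ be a solution with the same datum. Let $r\in[0,1]$ be the largest number such that $s'=s$ on $[-r,r]$. Since $s=\Sigma(u)$ with $u$ bounded, $s$ stays a positive distance from $-Q$. If $r<1$, then by continuity so does $s'$ on a larger interval $[-r',r']\subset I$. There $\Lambda(s'-Q)$ is a solution of \eqref{nls} in $C([-r',r'];H^\infty)$, so it equals $u$ by Theorem \ref{t2}(a). This contradicts the choice of $r$. Hence $s'=s$ on $I$.

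It remains to finish (b). Given $s_0\in\cB_Q$, the maps $s_0^l=\Sigma(P_{\le l}\Lambda(s_0-Q))$ lie in $H^\infty_Q$ and converge to $s_0$ in $H^\sigma_Q$ as $l\to\infty$. So smooth data are dense in $\cB_Q$, and the Lipschitz extension is unique. The solutions $s^l=\Theta(s_0^l)$ converge to $s=\Theta(s_0)$ in $C(I;H^\sigma_Q)$. Thus $s^l\to s$ uniformly and $\nabla s^l\to\nabla s$ in $C(I;L^2\cap L^4)$. The right sides of the Poisson equations converge in $C(I;L^{4/3})$, so $\nabla\phi^l\to\nabla\phi$ in $C(I;L^4)$ by the Hardy--Littlewood--Sobolev inequality. Writing
\[
s\times\square s=\p_1(s\times\p_1s)-\p_2(s\times\p_2s),
\]
we may pass to the limit in \eqref{ish} in the sense of distributions.
\end{proof}

\end{document}
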